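\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[centering,text={15.5cm,22cm}]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Supp}{Supp}
\newcommand{\kk}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{egs}[thm]{Examples}

\title{A short proof that theta bases are atomic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mandel characterized the theta functions of Gross--Hacking--Keel--Kontsevich as the atomic
elements for the scattering atlas. His argument quotes two results: the positivity of the
scattering diagram and a formula for the coefficients of a theta expansion. We give a short
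proof that assumes only the existence of the scattering diagram. The expansion formula comes
from following one coefficient along a ray. Positivity reduces, by following another ray, to a
single induction in which the pentagon identity serves as a rule for conjugation.
\end{abstract}

\maketitle

\section*{}
A regular function on a cluster variety has a Laurent expansion in each of the tori, or
{\bf clusters}, from which the variety is glued. Fock and Goncharov \cite{FG} considered the
functions whose expansions all have non-negative integer coefficients, and expected the
indecomposable ones to form a basis. Lee, Li and Zelevinsky \cite{LLZ} found counterexamples in
rank $2$. Mandel \cite{Man} repaired the statement by using more charts.

These charts come from the scattering diagram $\D$, a collection of walls in a real vector
space $M_\R$ which \cite{GHKK} uses to define {\bf theta functions} $\vartheta_m$ in a formal
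version $A$ of the algebra of regular functions. An element $f\in A$ has a Laurent series
expansion $\iota_Q(f)$ for each point $Q$ off the walls, and the maps $\iota_Q$ make up the
{\bf scattering atlas}. Call $f\neq 0$ {\bf universally positive} if every $\iota_Q(f)$ has
coefficients in $\Z_{\geq 0}$, and {\bf atomic} if in addition it is not a sum of two
universally positive elements of $A$.

\begin{thm}[\cite{Man}]\label{main}
An element of $A$ is atomic if and only if it is a theta function.
\end{thm}

The deduction in \cite{Man} is brief because the work is done in two results that it quotes.
One is the proof of \cite[Prop.~6.4]{GHKK}, which identifies the coefficients of a theta
expansion and depends on the wall-crossing theorem for broken lines \cite{CPS}. The other, and
the harder, is the positivity of the wall functions \cite[Thm.~1.13]{GHKK}. This is proved in
\cite[App.~C]{GHKK} by rebuilding $\D$ order by order, perturbing to reduce to two walls,
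changing the lattice, and treating a standard two-wall diagram separately. Nakanishi \cite{Nak}
replaces the perturbations by an ordering algorithm based on the pentagon identity. Other proofs,
in more general settings, use Donaldson--Thomas theory \cite{DM} or gradings of Dyck paths
\cite{BLM}.

We use none of these results. Lemma \ref{expand} gives the expansion formula and the
wall-crossing theorem from one recursion. Lemmas \ref{sort} and \ref{walls} give positivity. The
main simplification is the proof of Lemma \ref{sort}, where one induction on the size of a finite
set replaces the perturbations, the ordering algorithm and the separate two-wall case.

We first recall the definitions. Let $\kk$ be a field of characteristic $0$. Let $N=\Z^r$, with
basis $e_1,\dots,e_r$, and let $N^+=\Z_{\geq0}^r\setminus\{0\}$. The {\bf degree} $|n|$ of
$n\in N^+$ is the sum of its coordinates. A skew-symmetrizable seed, with principal coefficients
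if necessary, provides a lattice $M$, a pairing $N\times M\to\Q$ with $\pair{n}{M}\neq0$ for
$n\neq0$, and an injective homomorphism $p\colon N\to M$ such that
\[
\{u,v\}:=\pair{u}{p(v)}
\]
is skew-symmetric. In \cite{GHKK}, $N$, $M$ and $p$ are called $N_{\mathrm{uf}}$, $M^\circ$ and
$p_1^*$. Our $M$ is the lattice of all exponents, coefficients included, so a theta function
times a coefficient monomial is again a theta function. Put $y^n=z^{p(n)}$, and write $m'\leq m$
if $m-m'\in p(N^+)\cup\{0\}$. By a {\bf series} we mean a sum $\sum_{m\in M} c(m)z^m$ over $\kk$
such that, for each $m$, only finitely many $m'\leq m$ have $c(m')\neq0$. The completions used in
\cite{GHKK,Man} consist of such sums.

A point of $M_\R$ is {\bf generic} if it lies on no rational hyperplane through $0$. A point of
such a hyperplane is {\bf general} if it lies on no other. The next remark ensures that the lines
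we follow pass only through sufficiently general points.
\begin{itemize}
\item[($*$)] On a line with direction $m\in M$, the space of rational linear forms vanishing at a
point is the same for all but countably many points. At the exceptional points it is one
dimension larger, and the extra forms do not vanish on $m$.
\end{itemize}
Indeed, a form vanishing on $m$ is constant on the line, and any other form has one zero there.

A {\bf wall} is a convex rational polyhedral cone spanning $n^\perp\subset M_\R$, for a primitive
$n\in N^+$, together with a function in $1+y^n\kk[[y^n]]$. It is {\bf incoming} if it contains
$p(n)$. A {\bf scattering diagram} $\D$ is a set of walls such that, for each $k$, only a finite
subset $\D_k$ have functions with a nonconstant term of degree at most $k$. For a general point
$x\in n^\perp$, let $h_x$ be the product of the functions on the walls through $x$. Crossing
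$n^\perp$ at $x$ acts on series by the substitution
\[
z^m\mapsto z^m h_x^{\pair{\nu}{m}},
\]
where $\nu\in\Q n$ satisfies $\pair{\nu}{M}=\Z$ and is positive on the side we leave. Composing
these along a path, with later crossings on the left, gives the {\bf path-ordered product}. The
diagram is {\bf consistent} if this depends only on the endpoints. The one result we quote is
the one that defines $\D$, namely \cite[Thm.~1.12]{GHKK}: {\it there is a consistent scattering
diagram, unique up to equivalence, whose incoming walls are exactly $(e_i^\perp,1+y^{e_i})$ for
$1\leq i\leq r$.}

A {\bf broken line} is a path $(-\infty,0]\to M_\R$ with finitely many linear pieces, each of
which carries a monomial $cz^m$ and has velocity $-m$. It bends only at general points $x$ of
walls, and there $cz^m$ is replaced by a term of $cz^m(h_x^{|\pair{\nu}{m}|}-1)$. For generic
$Q$, the series $\vartheta_{Q,q}$ is the sum of the last monomials of the broken lines that end at
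$Q$ and have first monomial $z^q$. It equals $z^q$ plus terms with larger exponents.

A {\bf compatible family} $f$ is a collection of series $\iota_Q(f)$, for $Q\notin\Supp(\D)$,
related by the path-ordered products. All we need to know about $A$ is that it is an additive
group of compatible families containing the theta functions.

\begin{lem}\label{expand}
Let $f$ be a compatible family, and write $\iota_Q(f)=\sum_m c_Q(m)z^m$. Then $c_Q(m)$ takes the
same value $a_m$ for all $Q$ sufficiently near $m$, and
$\iota_Q(f)=\sum_m a_m\vartheta_{Q,m}$ for all generic $Q$.
\end{lem}

\begin{proof}
Fix $m$. Wall-crossing only raises exponents, so only finitely many $m'\leq m$ have
$c_Q(m')\neq0$ for some $Q$. For large $k$, these coefficients are affected only by the finitely
many walls of $\D_k$, and we ignore the other walls. In particular, $c_Q(m)$ is locally constant
in $Q$.

A crossing changes exponents by vectors on which $\nu$ vanishes, so it leaves the coefficient of
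$z^m$ alone if $\pair{\nu}{m}=0$. Every wall passing sufficiently near $m$ contains $m$, and this
proves the first claim. Since walls are cones, it also shows that $c_{Q+tm}(m)=a_m$ for $t\gg0$.
Let $Q$ be generic and move from $Q+tm$ back to $Q$. Adding up the jumps gives
\begin{equation}\label{ray}
c_Q(m)=a_m+\sum_{x}\sum_{n\in N^+} b_{x,n}\,c_{x+\epsilon(m-p(n))}\bigl(m-p(n)\bigr),
\qquad\text{where}\quad h_x^{|\pair{\nu}{m}|}=1+\sum_n b_{x,n}y^n.
\end{equation}
Here $x$ runs over the points where $Q+\R_{>0}m$ meets a wall. By ($*$), these points are general,
and we can choose the small $\epsilon>0$ so that $x+\epsilon(m-p(n))$ is generic whenever
$b_{x,n}\neq0$. That point is on the side from which we arrive, because
$\pair{\nu}{m-p(n)}=\pair{\nu}{m}$.

A broken line ending at $Q$ with last exponent $m$ is either straight or bends for the last time
at one of these $x$. In the second case it arrives through $x+\epsilon(m-p(n))$ with some exponent
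$m-p(n)$ and picks up the factor $b_{x,n}$. So the coefficients of $\sum_q a_q\vartheta_{Q,q}$
also satisfy \eqref{ray}. This recursion lowers the exponent within a finite set, so the two
solutions agree.
\end{proof}

Apply the lemma to the family obtained by transporting one series $\vartheta_{Q_0,q}$ to all
other charts. Triangularity at $Q_0$ gives $a_m=\delta_{mq}$, so this family equals
$\vartheta_{Q,q}$ at every generic $Q$. This is the wall-crossing theorem of \cite{CPS}, and the
family is the theta function $\vartheta_q$. The lemma now reads $f=\sum_m a_m\vartheta_m$.

We turn to positivity. For $n\in N^+$ and $s\in\kk$, define the substitution
\[
T_n^s\colon z^m\mapsto z^m(1+y^n)^{s\pair{n}{m}}.
\]
Then $T_n^sT_n^t=T_n^{s+t}$, and $T_u^s$ commutes with $T_v^t$ if $\{u,v\}=0$. If
$\{u,v\}=d\neq0$, we have the {\bf pentagon identity}
\begin{equation}\label{pent}
T_u^{1/d}\,T_v^{1/d}=T_v^{1/d}\,T_{u+v}^{1/d}\,T_u^{1/d},
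\end{equation}
since both sides send $z^m$ to
$z^m(1+y^u)^{\pair{u}{m}/d}(1+y^v+y^{u+v})^{\pair{v}{m}/d}$.

Fix $k$ and work {\bf to order $k$}: for a substitution $g$, discard the terms of degree greater
than $k$ in each $g(z^m)/z^m$. Then $T_n^s$ is trivial if $|n|>k$ and central if $|n|=k$. Consider
a product $g=\prod_n T_n^{s_n}$ over distinct $n$ of degree at most $k$, in a given order. The
coefficient of $y^n$ in $g(z^m)/z^m$ is $s_n\pair{n}{m}$ plus the corresponding coefficient for
the subproduct of factors of degree less than $|n|$. By induction on $|n|$, this has two
consequences.
\begin{itemize}
\item[(a)] The exponents $s_n$ are determined by $g$.
\item[(b)] Let $L\subset M$ be a subgroup containing $p(n)$ for each $n$ in the product. If
$g(z^m)$ has integer coefficients for all $m\in L$, then $s_n\pair{n}{L}\subset\Z$ for each $n$.
\end{itemize}

Call a set $S\subset\{n\in N^+:|n|\leq k\}$ {\bf closed} if its span has dimension at most $2$ and
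$u+v\in S$ whenever $u,v\in S$ and $|u+v|\leq k$. Given also a subgroup $L\subset M$ containing
$p(S)$, a {\bf word over $(S,L)$} is a finite product of letters
\[
T_n^s\qquad\text{with}\quad n\in S,\quad s\in\Q_{\geq0},\quad s\pair{n}{L}\subset\Z.
\]
A product with subscripts in $S$ is {\bf ordered} if $\{u,v\}\leq0$ whenever $T_u^s$ stands to the
left of $T_v^t$. This fixes the order up to permuting commuting factors. So in an ordered product
we may merge factors with equal subscripts, and the resulting exponents are unique by (a).

\begin{lem}\label{sort}
Let $S$ be closed. To order $k$, every word over $(S,L)$ equals an ordered word over $(S,L)$.
\end{lem}

\begin{proof}
We use induction on the size of $S$, for all $L$ at once. If the form vanishes on $S$, every word
is ordered. Otherwise, let $\rho$ be the boundary ray of the cone spanned by $S$ for which
$\{u,v\}>0$ whenever $u\in S\cap\rho$ and $v\in S':=S\setminus\rho$. The set $S'$ is closed and
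smaller than $S$. We claim that, for letters $T_u^s$ and $T_v^t$ with such $u$ and $v$,
\[
g=T_u^s\,T_v^t\,T_u^{-s}\quad\text{is a word over }(S',L).
\]
Given the claim, we can move the letters on $\rho$ to the right end of any word, starting with the
rightmost one. They leave behind a word over $(S',L)$. Ordering that word by induction orders the
whole product.

To prove the claim, put $d=\{u,v\}$ and $\Lambda=\Z u+\Z v$. Both $sd$ and $td$ are non-negative
integers, because $p(u),p(v)\in L$. By \eqref{pent}, conjugation by $T_u^{1/d}$ acts as
\[
T_{v+ju}^{1/d}\ \longmapsto\ T_{v+ju}^{1/d}\,T_{v+(j+1)u}^{1/d}\qquad(j\geq0).
\]
Applying this rule $sd$ times to $T_v^t=(T_v^{1/d})^{td}$ writes $g$ as a product of factors
$T_{v+ju}^{1/d}$. Since $\{\Lambda,\Lambda\}=d\Z$, this is a word over
$(S'\cap\Lambda,\,p(\Lambda))$, and by induction we can order it. Thus $g=\prod_n T_n^{s_n}$ with
distinct $n\in S'$ and $s_n\in\Q_{\geq0}$. On the other hand, the definition of $g$ and the
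binomial theorem show that $g(z^m)$ has integer coefficients for $m\in L$. So
$s_n\pair{n}{L}\subset\Z$ by (b), which proves the claim.
\end{proof}

\begin{egs}
Take $u=e_1$ and $v=e_2$. If $\{u,v\}=1$, two applications of the rule give
$T_u^2T_vT_u^{-2}=T_vT_{u+v}^2T_{2u+v}$. This is already ordered, and it describes the diagram of
type $B_2$. For the Kronecker quiver we have $\{u,v\}=2$, and the rule gives
$T_uT_vT_u^{-1}=(T_v^{1/2}T_{u+v}T_{2u+v}^{1/2})^2$. The halves disappear on ordering: to order
$3$ the result is $T_vT_{u+2v}T_{u+v}^2T_{2u+v}$.
\end{egs}

\begin{lem}\label{walls}
Each $h_x$ is a possibly infinite product of binomials $1+y^n$ with $n\in N^+$.
\end{lem}

\begin{proof}
We can write $h_x=\prod_n(1+y^n)^{\beta_n}$ uniquely with $\beta_n\in\kk$, where $n$ runs over the
elements of $N^+$ vanishing at $x$. The crossing from the side where these $n$ are positive is then
$\prod_n T_n^{s_n(x)}$, with $s_n(x)\,n=\beta_n\nu$. So we must show that $s_n(x)$ lies in the
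additive monoid
\[
P_n=\{s\in\Q_{\geq0}: s\pair{n}{M}\subset\Z\}.
\]
We use induction on $k=|n|$, work to order $k$, and follow $s_n$ along the ray $x+t\,p(n)$,
$t\geq0$, which stays in $n^\perp$. For $t\gg0$, any wall of $\D_k$ through a general point
$x+t\,p(n)$ contains $p(n)$ and is therefore incoming. So $s_n\in P_n$ there. As $t$ decreases,
$s_n$ can change only at the finitely many points $w$ where the ray meets the boundary of a wall
of $\D_k$. It suffices to show that each change adds an element of $P_n$.

By ($*$), the smallest rational subspace $J$ containing $w$ has codimension $2$, and
$p(n)\notin J$. Near $w$, the diagram $\D_k$ is pulled back from the plane $M_\R/J$. It is
supported there on the lines $u^\perp$, for $u$ in the closed set
\[
S=\{u\in N^+: |u|\leq k,\ \pair{u}{J}=0\}.
\]
The map $p$ embeds the span of $S$ in $M_\R/J$. This is clear if the span is a line. If it is a
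plane, then $J=S^\perp$, and $p(n)\notin J$ says that the form is nondegenerate on it. Hence each
line $u^\perp$ consists of the two rays through $\pm p(u)$, and the rays through the $p(u)$ span a
strictly convex cone $\sigma$. Every point of $\pm\sigma$ is annihilated by a nonzero element of
the cone spanned by $S$. So the two sectors outside $\sigma\cup-\sigma$ are the one where all of $S$
is positive and the one where all of $S$ is negative.

Go from the positive sector to the negative one, once across $\sigma$ and once across $-\sigma$.
If $s_u^\pm$ is the value of $s_u$ on the ray through $\pm p(u)$, consistency gives
\[
\prod_{u\in S}T_u^{s_u^+}=\prod_{u\in S}T_u^{s_u^-},
\]
with each product taken in the order of its path. The right side is ordered, since on reaching
$-p(u)$ we have already crossed exactly those $v^\perp$ with $\pair{v}{-p(u)}=\{u,v\}<0$. On the
left side, the factors of degree $k$ are central, and by induction the others form a word over
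$(S,M)$. Order this word by Lemma \ref{sort} and compare exponents by (a). We get
$s_n^-\in s_n^++P_n$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{walls}, the monomials on broken lines have positive integer coefficients. So
$\iota_Q(\vartheta_m)$ has coefficients in $\Z_{\geq0}$ for generic $Q$, and hence for all $Q$,
as each coefficient is locally constant. By Lemma \ref{expand}, any $f\in A$ equals
$\sum_m a_m\vartheta_m$, where each $a_m$ is a coefficient of some $\iota_Q(f)$. Therefore $f$ is
universally positive if and only if the $a_m$ are non-negative integers, not all zero.

The $a_m$ are additive in $f$, and for $\vartheta_q$ they are $\delta_{mq}$. So $\vartheta_q$ is
atomic. Conversely, let $f$ be atomic and choose $q$ with $a_q>0$. Then $f-\vartheta_q\in A$ is
either universally positive or zero, and atomicity forces $f=\vartheta_q$.
\end{proof}

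The proof also covers the $\mathcal{X}$-variety. Its series are those with principal coefficients
whose exponents lie in a certain sublattice $M_0\supset p(N)$, and its theta functions are the
$\vartheta_m$ with $m\in M_0$ (cf.\ \cite[\S 7]{GHKK}). For such series $a_m=0$ unless $m\in M_0$,
and $a_m$ can be read in any chart sufficiently near $m$. So the argument is the same whether one
uses all the charts or only those along $M_0\otimes\R$. Quantum theta functions lie outside
Theorem \ref{main}, and we do not treat them. Their atomicity in the skew-symmetric case is proved
in \cite{DM}.

\subsection*{Acknowledgements}
The final deduction of Theorem \ref{main} is Mandel's \cite{Man}, and the idea of reading $a_m$ in
a chart near $m$ comes from \cite{GHKK}. The statement of Lemma \ref{walls} is
\cite[Thm.~1.13]{GHKK}, and that of Lemma \ref{sort} is essentially Nakanishi's ordering lemma
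\cite{Nak}. Their proofs are the closest earlier work, and we have taken from them the use of the
pentagon identity and the passage to the sublattice $\Z u+\Z v$. The triangularity behind (a) and
(b) is standard. Removing an extreme letter by conjugation is modelled on Lazard elimination for
free Lie algebras \cite{Reu}. The ray in Lemma \ref{walls} is the attractor flow, as used in
\cite{KS,AB}.

\end{document}
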